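# Good Gottesman-Kitaev-Preskill codes with trapdoor decoders from learning with errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct random Gottesman-Kitaev-Preskill (GKP) codes with a public key, which suffices for encoding, and a secret key, which decodes in polynomial time. For every $\lambda\ge 3/2$ and $\varepsilon>0$, the codes store $\lambda^n$ dimensions in $n$ modes and have distance at least $(1-\varepsilon)\sqrt{n/\lambda\pi e}$. The secret key corrects every displacement up to half this length. Earlier codes of this distance, built from NTRU and SIS lattices, had guaranteed decoding radii that tend to zero. Under the learning with errors (LWE) assumption, a second family corrects displacements of up to the full length $(1-\varepsilon)\sqrt{n/\lambda\pi e}$ chosen by any efficient adversary. For both families we prove from LWE that weak Gaussian noise hides the logical state from anyone without the secret key. The main tool is a hiding theorem: after $o(n)$ modes are added, a secret Gaussian unitary negligibly close to the identity conceals the structure of the code.

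## 1 Introduction

The GKP code [1] stores discrete quantum information in oscillators. On many modes it is specified by a lattice [2, 3]. Its distance and decoding are therefore governed by short and close vector problems, which also underlie much of post-quantum cryptography.

Conrad, Eisert and Seifert [4] used this connection to build GKP codes from NTRU lattices. They had three aims: constant rate with distance of order $\sqrt n$, an efficient decoder supplied by the secret key, and secrecy against anyone who lacks that key. For codes of dimension $\lambda^n$, the benchmark distance given by the Gaussian heuristic and by the existence proofs in [2, 5] is
$$\Delta_\lambda=\sqrt{\frac{n}{\lambda\pi e}}.$$

The distance bound proved in [4] is at most of order $n^{1/4}$. Blömer, Xiao, Raissi and Soltan [6] have since reached $\Delta_\lambda$ with SIS lattices and, for suitable parameters, with NTRU lattices. However, the decoding radii guaranteed for these codes shrink as $n$ grows (see the comparison in [7]), and security was left open in [4]. The Barnes-Wall codes of [7] have an efficient bounded-distance decoder but constant distance. Concatenation with good qudit codes gives efficient decoders, but has not provided distance $\Delta_\lambda$ or a trapdoor. We achieve all three aims together.

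**Theorem 1.** *Fix $\lambda\ge3/2$ and $0<\varepsilon<1$. There are two randomized polynomial-time constructions, A and B. For every large $n$, each outputs a public key describing an $n$-mode GKP code of dimension at least $\lambda^n$, and a secret key for a polynomial-time decoder. The following hold except with negligible probability.*

*(a) Code A has distance at least $(1-\varepsilon)\Delta_\lambda$. Its decoder corrects every displacement of length at most $(1-\varepsilon)\Delta_\lambda/2$.*

*(b) Code B has distance $\Omega(\sqrt n)$. Its decoder corrects Gaussian noise of variance $\sigma^2\le(1-\varepsilon)/(e\lambda)$. Under the LWE assumption, it also corrects a displacement of length at most $(1-\varepsilon)\Delta_\lambda$ chosen by any efficient adversary who knows the public key.*

*(c) Under the LWE assumption, for either code, Gaussian noise with $\sigma\ge1/\mathrm{poly}(n)$ hides the logical state from every efficient adversary who holds the public key and the displaced state.*

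Part (a) is unconditional. The Gaussian threshold in (b) corresponds to the rate of Harrington and Preskill [2], which is also attained, without a trapdoor, in [8].

| Codes | Distance | Guaranteed decoding radius | Secrecy |
|---|---|---|---|
| NTRU [4, 6] | $\Delta_\lambda$ for suitable parameters | tends to $0$ | open |
| SIS [6] | $\Delta_\lambda$ | tends to $0$ | no key |
| A | $(1-\varepsilon)\Delta_\lambda$ | $(1-\varepsilon)\Delta_\lambda/2$, all errors | from LWE |
| B | $\Omega(\sqrt n)$ | $(1-\varepsilon)\Delta_\lambda$, efficient adversaries | from LWE |

The construction has two steps. The first builds a decodable code from known ingredients: generalized concatenation [9], independent random inner codes [10], and multistage list recovery of folded Reed-Solomon codes [11, 12]. Reaching half the distance of a random code by list decoding is an idea of Guruswami and Indyk [13]. For decoding classical lattices near Minkowski's bound, see [14]. Our contribution in this step is a choice of redundancies that keeps the stabilizers commuting, attains $\Delta_\lambda$, and leaves a list-decoding radius above $\Delta_\lambda/2$.

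The second step hides the code. Hiding a decodable lattice by a secret isometry was proposed in [15], with security based on lattice isomorphism assumptions. We use a near-isometry, as in the lattice distortion problem [16], and prove security from LWE. Treating a computationally bounded channel as a random one goes back to [17]. Cryptography from qubit codes is studied in [18].

Section 2 fixes notation, and Section 3 constructs the codes and bounds their distance. Section 4 proves the hiding theorem. Section 5 treats decoding and public key communication and completes the proof of Theorem 1. Two technical lemmas are proved in the appendix.

## 2 The GKP code

We use the conventions of [3, 4] and write $\langle x,y\rangle=x^TJy$ for the symplectic form. A GKP code on $n$ modes is a full-rank lattice $\mathcal L\subset\mathbb R^{2n}$ contained in its symplectic dual $\mathcal L^\perp$. Displacements by $\mathcal L$ are stabilizers, and $\mathcal L^\perp/\mathcal L$ labels the logical Pauli operators. The code has dimension $\det\mathcal L=|\mathcal L^\perp/\mathcal L|^{1/2}$. Gaussian unitaries act through $\mathrm{Sp}(2n,\mathbb R)$.

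**Code distance.** The distance $\Delta$ is the length of a shortest vector in $\mathcal L^\perp\setminus\mathcal L$. A family is *good* if it has constant rate and $\Delta=\Omega(\sqrt n)$.

**Decoding.** The syndrome of a displacement $\mathbf e$ determines $\mathbf e+\mathcal L^\perp$. A decoder *corrects* $\mathbf e$ if, given this coset, it returns an element of $\mathbf e+\mathcal L$. Gaussian noise of physical variance $\sigma^2$ means $\mathbf e\sim\mathcal N(0,\bar\sigma^2I)$ with $\bar\sigma^2=\sigma^2/2\pi$.

The codes in [4, 6] are *scaled*, meaning that $\mathcal L=\lambda\mathcal L^\perp$ for an integer $\lambda\ge2$. For such codes a short basis is a weak trapdoor.

**Lemma 1.** *For a scaled code of distance $\Delta$, the last Gram-Schmidt vector of every basis of $\mathcal L^\perp$ has length at most $1/(\lambda\Delta)$.*

*Proof.* A shortest nonzero vector of $\mathcal L^\perp$ is not in $\lambda\mathcal L^\perp$, so the minimum length in $\mathcal L$ is $\lambda\Delta$. The Euclidean dual of $\mathcal L^\perp$ is $J\mathcal L$. The last Gram-Schmidt vector and the last dual basis vector have reciprocal lengths. ∎

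Babai's nearest plane algorithm guarantees half the shortest Gram-Schmidt length. For a good scaled code this is $O(n^{-1/2})$, whichever basis is the secret key. Our codes are not scaled.

**Computational conventions.** Code states are ideal. Algorithms do arithmetic on real numbers, as is customary for GKP syndromes and for LWE with continuous noise. An *efficient* adversary is a non-uniform family of polynomial-size quantum circuits. We write $\approx_c$ for indistinguishability by such adversaries.

## 3 Constructions of GKP codes

### 3.1 Multilevel concatenated codes

**Levels.** We use three constants: a step $\eta\le1/2$, a cutoff $U$ that is a multiple of $\eta$, and a prime $p$ with $L=\ln p/\eta$ an integer. We require
$$(\sqrt{pt}+5)^2\le e^{\eta/2}pt\qquad\text{for all }t\ge e^{-U-1}.\tag{1}$$
To arrange this, fix a small $\eta_0$ and a bound on $U$, take $p$ large, and put $L=\lceil\ln p/\eta_0\rceil$.

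There are $2L$ levels. Level $\ell$ has height $v_\ell=(\ell-L-\frac12)\eta$, and its partner $\ell^*=2L+1-\ell$ has height $-v_\ell$. A level is *low* if $v_\ell<-U$, *high* if $v_\ell>U$, and *active* otherwise.

A *profile* is a non-increasing function $\delta$ that equals $1$ below $-U$ and $0$ above $U$. On $[-U,U]$ it must be convex, be at least some $\kappa>0$, and satisfy $\delta(v)+\delta(-v)\le1$.

Let $Q=p^a$ be the least power of $p$ above $n$, and let $s$ be a constant fixed in Section 5. We use $m=\lfloor(n-n^{2/3})/b\rfloor$ blocks of $b=Lsa=\Theta(\log n)$ modes, so $N=mb=n-o(n)$ modes in total. Note that $Q^s=e^{\eta b}$, that $p^{2b}=\mathrm{poly}(n)$, and that $2^m=e^{o(n)}$.

**Outer codes.** Let $\alpha$ generate $\mathbb F_Q^\times$, and put $r_\ell=\lfloor\delta(v_\ell)m\rfloor$. For $\ell\le L$, the code $C_\ell$ consists of the vectors $(f(\alpha^i))_{0\le i<ms}$ with $\deg f<(m-r_\ell)s$. For $\ell>L$ the definition is the same, except that coordinate $i$ is divided by $\prod_{i'\ne i}(\alpha^i-\alpha^{i'})$. We group consecutive coordinates into $m$ symbols in $\mathbb F_Q^s$.

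Exactly $e^{\eta b\max(0,\,j-r_\ell)}$ words of $C_\ell$ vanish outside a given set of $j$ symbols. The dual of $C_\ell$ is the code of the other kind with degree bound $r_\ell s$. Since $r_\ell+r_{\ell^*}\le m$, we have $C_\ell^\perp\subseteq C_{\ell^*}$.

**Inner maps.** Give $V=(\mathbb F_Q^s)^{2L}$ the symplectic form $\sum_{\ell\le L}\mathrm{Tr}(u_\ell\cdot u'_{\ell^*}-u_{\ell^*}\cdot u'_\ell)$ over $\mathbb F_p$. For each block $j$, choose a symplectic isomorphism $\phi_j:\mathbb F_p^{2b}\to V$. The $2L$ components of $\phi_j(z)$ are the *labels* of $z$.

Let $C\subseteq\mathbb F_p^{2N}$ consist of the vectors whose $\ell$-th labels, read across the blocks, form a word of $C_\ell$ for every $\ell$. Its symplectic dual $C^\perp$ is described in the same way by the codes $C_{\ell^*}^\perp$, so $C^\perp\subseteq C$. The GKP code is
$$\mathcal L=\{z/\sqrt p:\ z\bmod p\in C^\perp\},\qquad\mathcal L^\perp=\{z/\sqrt p:\ z\bmod p\in C\}.$$
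Its dimension is $|C|/p^N$. The midpoint rule underestimates the integral of a convex function, so
$$\frac{\ln\det\mathcal L}{N}=\eta L-\eta\sum_\ell\frac{r_\ell}{m}\ \ge\ U-\int_{-U}^U\delta(v)\,dv.\tag{2}$$

Call a block of a lattice vector *trivial* if its low and active labels vanish. A vector whose blocks are all trivial lies in $\mathcal L$, because $C_{\ell^*}=0$ for high $\ell$.

For a vector $x$ on $d$ modes, put $\nu(x)=\pi e\|x\|^2/d$. The unit ball in $\mathbb R^{2d}$ has volume at most $(\pi e/d)^d$. Surrounding integer points by unit cubes therefore gives, for any centre $c$,
$$\#\{x\in p^{-1/2}\mathbb Z^{2d}:\ \nu(x-c)\le t\}\le\big(\sqrt{pt}+\sqrt{\pi e/2}\big)^{2d}.\tag{3}$$

For active $\ell$, let $t_\ell=e^{v_\ell-2\eta}$. Let $B_\ell\subseteq\mathbb F_p^{2b}$ be the set of residues of integer vectors of length at most $\sqrt{pt_\ell b/\pi e}+\sqrt{b/2}$. By (3) and (1),
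$$|B_\ell|\le(\sqrt{pt_\ell}+5)^{2b}\le e^{\eta b(\ell-2)}.$$
Call $\phi_j$ *regular* if, for every active $\ell$, at most $p^{2L}$ elements of $B_\ell$ share the same first $\ell-1$ labels.

**Lemma 2.** *For large $n$, a uniformly random $\phi_j$ is regular with probability at least $1/2$.*

*Proof.* We adapt the argument of Zyablov and Pinsker [19]. Put $u=2L+1$. If regularity fails at level $\ell$, there are $x_0,\dots,x_u\in B_\ell$ whose differences $x_i-x_0$ are linearly independent and have vanishing first $\ell-1$ labels.

Fix such a tuple. Given the images of the earlier differences, Witt's theorem shows that $\phi_j(x_i-x_0)$ is uniform on a set of size at least $p^{2b-i+1}-p^{i-1}\ge p^{2b-u}$. Its first $\ell-1$ labels thus vanish with probability at most $p^ue^{-\eta b(\ell-1)}$. The union bound over tuples gives
$$p^{2b}\,e^{\eta b(\ell-2)u}\,p^{u^2}e^{-\eta b(\ell-1)u}=p^{u^2}e^{-\eta b}\to0.$$
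The number of levels is constant. ∎

Regularity can be tested by enumeration in polynomial time. We draw the $\phi_j$ independently and uniformly among regular maps. A fixed nonzero vector then has any given image with probability at most $4p^{-2b}$.

### 3.2 Rate and distance

For a set $T$ of blocks, $x_T$ denotes the restriction of $x$ to $T$. Define
$$F(\omega)=\int_{-U}^U\min(\omega,\delta(v))\,dv.$$

**Lemma 3.** *Fix a nonempty set $T$ of $\omega m$ blocks, a vector $c\in\mathbb R^{2N}$, and $t\ge e^{-U-1}$. Let $P$ be the probability that some $x\in\mathcal L^\perp$ has $T$ as its set of nontrivial blocks and satisfies $\nu(x_T-c_T)\le t$. If $\omega\le\kappa$, then $P=0$. Otherwise, for large $n$,*
$$\ln P\le N\big(\omega(\ln t+U)-F(\omega)+2\eta\big).$$

*Proof.* The low labels of $x$ vanish, so at some active level $x$ has a nonzero word supported in $T$. Hence $|T|\ge r_\ell+1>\kappa m$.

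Deleting the trivial blocks leaves a vector $x_T\in\mathcal L^\perp$ for which $\sqrt p\,x_T$ is nonzero modulo $p$ in every block of $T$. By (3) and (1), there are at most $(e^{\eta/2}pt)^{\omega N}$ candidates for $x_T$. Each lies in $\mathcal L^\perp$ with probability at most
$$(4p^{-2b})^{|T|}\prod_\ell e^{\eta b\max(0,|T|-r_\ell)}=4^{|T|}\exp\Big(-N\eta\sum_\ell\min(\omega,r_\ell/m)\Big).$$
The low levels contribute $\omega(\ln p-U)$ to $\eta\sum_\ell\min(\omega,r_\ell/m)$. The active levels contribute at least $F(\omega)-\eta-o(1)$, since the integrand of $F$ is monotone with values in $[0,1]$. Multiplying the two bounds proves the claim. ∎

We use two profiles, each with $\eta\le\kappa/4$.

*Profile A.* Choose $U$ between $1+\ln\lambda+\eta$ and $1+\ln\lambda+2\eta$. Put $\mu=e^{U-1}$ and $\kappa=1/(1+\mu^2)$, and on $[-U,U]$ let
$$\delta(v)=\max\{(1-\kappa)e^{-U-v},\ \kappa\}.$$
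The convex function $\delta(v)+\delta(-v)$ equals $1$ at the endpoints, so this is a profile. Set $d=e^{-3\eta/\kappa}/\mu$.

*Profile B.* Choose a small $\kappa<1/4$, and let $\delta=\kappa$ on $[-U,U]$. Take $U$ to exceed $\ln\lambda/(1-2\kappa)$ by between $\eta$ and $2\eta$. Set $t_*=e^{-U-2\eta}$ and $d=\kappa t_*$.

**Proposition 1 (Good codes).** *For large $n$, both codes have dimension at least $\lambda^n$. Except with probability $e^{-\Omega(n)}$, every $x\in\mathcal L^\perp$ with a nonempty set $T$ of nontrivial blocks satisfies $\|x_T\|^2>dN/\pi e$. In particular, $\Delta^2>dN/\pi e$.*

*Proof.* For A, the two branches of $\delta$ meet at $v=U-2$. Hence $\int_{-U}^U\delta=(1-2\kappa)+2\kappa=1$, and (2) is at least $\ln\mu\ge\ln\lambda+\eta$. For $\kappa\le\omega\le1-\kappa$,
$$F(\omega)=\omega\ln\frac{1-\kappa}{\omega}+\omega+\kappa\ \ge\ \omega(1-\ln\omega),$$
because $(1-\kappa)\ln(1-\kappa)\ge-\kappa$. For larger $\omega$ we have $F(\omega)=1\ge\omega(1-\ln\omega)$. Apply Lemma 3 with $c=0$ and $t=d/\omega$. The exponent is at most $\omega\ln(d\mu)+2\eta\le-\eta$.

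For B, (2) is at least $U(1-2\kappa)\ge\ln\lambda+\eta/2$. For $\omega>\kappa$ we have $F(\omega)=2U\kappa\ge3\eta$ and $d/\omega\le t_*$. With $t=t_*$, the exponent in Lemma 3 is again at most $-\eta$.

In both cases, take a union bound over the $2^m$ sets $T$. ∎

## 4 GKP codes from LWE lattices

### 4.1 The LWE problem

Let $K=n-N\ge n^{2/3}$ be the number of remaining modes. Put $k=\lfloor\sqrt n\rfloor$ and $H=2^{\lceil\log_2^2n\rceil}$, and let $q\in[H^7,2H^7]$ be prime. Thus $1/H$ is negligible.

**Assumption (LWE).** *For uniform $A\in\mathbb Z_q^{K\times k}$ and $u\in\mathbb Z_q^k$, and $f\sim\mathcal N(0,H^{-12}I_K)$,*
$$(A,\ Au/q+f\bmod\mathbb Z^K)\ \approx_c\ (A,\ \text{uniform on }\mathbb R^K/\mathbb Z^K).$$

This is decisional LWE with a quasi-polynomial modulus-to-noise ratio. It follows from the worst-case quantum hardness of approximating the shortest independent vectors problem within quasi-polynomial factors [20].

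From $A$ we form the lattices
$$\Gamma=H^2(q^{-1}A\mathbb Z^k+\mathbb Z^K),\qquad\Lambda_A=\Gamma\oplus\Gamma^*.$$
Here $\Gamma$ lies in the position space of the $K$ modes, and its Euclidean dual $\Gamma^*$ lies in their momentum space. The lattice $\Lambda_A$ is symplectically self-dual and encodes nothing.

For $u\ne0$, the vector $Au$ is uniform. So, except with probability $q^k2^{-K}$, no nonzero vector of $\Gamma$ is shorter than $H^2/8$. Banaszczyk's theorem [21] bounds the product of this minimum length and the covering radius of $\Gamma^*$ by $K/2$. Hence, except with negligible probability,
$$\operatorname{dist}(z,\Gamma^*)\le4K/H^2\qquad\text{for all }z\in\mathbb R^K.\tag{4}$$

### 4.2 Hiding a GKP code

A *marked code* $\mathcal X$ is a code $\mathcal L$ together with a list of at most $2n$ cosets that generate $\mathcal L^\perp/\mathcal L$. Symplectic matrices act on the lattice and on the cosets.

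Following [15], we publish a lattice through samples that do not depend on a basis. The description $\mathrm{pk}(\mathcal X)$ consists of independent discrete Gaussian samples of parameter $2^n$: there are $n^3$ from $\mathcal L$ and one from each marked coset. They can be drawn in polynomial time, up to negligible statistical distance, from any basis with vectors shorter than $2^n/n$ [22, Theorem 4.1]. All bases below have length $H^{O(1)}$.

The samples generate $\mathcal L$ except with negligible probability. Indeed, their distribution is almost invariant under shifts by basis vectors, so each sample leaves any given proper sublattice with probability at least $1/3$. It takes $2n$ such events to reach full rank, at index $2^{O(n^2)}$, and each further event at least halves the index. Integer linear algebra on the symplectic products of the samples then gives a public basis and a Gaussian encoding circuit [3].

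Let $S$ be uniform in the ball of Frobenius radius $1/H$ in the Lie algebra $\mathfrak{sp}(2n,\mathbb R)$, and put
$$w=(I+S)(I-S)^{-1}.$$
This matrix is symplectic, and $\|w^{\pm1}-I\|\le3/H$. For a marked code $\mathcal X$ on $N$ modes, define
$$\mathrm{Hide}(\mathcal X)=\mathrm{pk}\big(w(\mathcal X\oplus\Lambda_A)\big),$$
with fresh $w$ and $A$. The randomness of $w$ absorbs any much smaller distortion, as the next lemma (proved in Appendix A) shows.

**Lemma 4.** *If $h$ is symplectic and $\|h-I\|\le\theta\le1/H$, then $wh$ and $w$ have total variation distance $O(n^3\theta H)$.*

**Proposition 2 (Hiding).** *Let $\mathcal X$ be any marked code on $N$ modes whose lattice contains $\sqrt p\,\mathbb Z^{2N}$ for an integer $p\le\mathrm{poly}(n)$. Let $g\in\mathrm{Sp}(2N,\mathbb R)$ satisfy $\|g\|\le\mathrm{poly}(n)$. Under the LWE assumption,*
$$\mathrm{Hide}(g\mathcal X)\approx_c\mathrm{Hide}(\mathcal X),$$
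*even for adversaries who know $\mathcal X$ and $g$.*

*Proof.* For a vector $a$, let $\tau_a(t)$ be the symplectic transvection $x\mapsto x+t\langle a,x\rangle a$.

*Step 1: one transvection.* Let $\mathcal X'=g'\mathcal X$ with $\|g'\|\le\mathrm{poly}(n)$. Let $a$ be a stabilizer vector of $\mathcal X'$ of polynomial length, and let $|t|\le1$. We show that
$$\mathrm{Hide}(\tau_a(t)\mathcal X')\approx_c\mathrm{Hide}(\mathcal X').\tag{5}$$
Rounding $t$ to a multiple of $H^{-2}$ changes the transvection by a factor within $\|a\|^2H^{-2}$ of the identity. By Lemma 4, we may therefore assume $H^2t\in\mathbb Z$.

For $c$ in the phase space of the $K$ extra modes, define
$$E(c)x=x+\langle a,x\rangle c+\langle c,x\rangle a.$$
Since $\langle a,c\rangle=0$, this map is symplectic and commutes with $\tau_a(t)$. Direct multiplication gives
$$E(c)E(c')=E(c+c')\,\tau_a(\langle c,c'\rangle).\tag{6}$$

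Put $\mathcal Y=\mathcal X'\oplus\Lambda_A$. If $c\in\Lambda_A$, then $E(\pm c)$ moves every vector of the dual lattice of $\mathcal Y$ by a stabilizer vector. So $E(c)$ fixes the marked code $\mathcal Y$. The same is true of $\tau_a(j)$ for integer $j$.

Take $\gamma_0\in\Gamma$ and $\zeta_0\in\Gamma^*$ with $\langle\gamma_0,\zeta_0\rangle=1$, for example the first vectors of a systematic basis and of its dual basis. Put $z=t\zeta_0/2$. For a position vector $y$, define
$$\mathcal Y(y)=E(y)E(z)\mathcal Y.$$
For $\gamma\in\Gamma$, equation (6) gives $E(\gamma)E(z)=E(z)E(\gamma)\,\tau_a(2\langle\gamma,z\rangle)$. Therefore
$$\mathcal Y(y+\gamma)=E(y)E(z)\,\tau_a\big(t\langle\gamma,\zeta_0\rangle\big)\,\mathcal Y.\tag{7}$$
In particular, $\mathcal Y(y)$ depends only on $y$ modulo $H^2\Gamma$.

Let $z'$ be a shortest vector in $z+\Gamma^*$. Then $E(z)\mathcal Y=E(z')\mathcal Y$. With $h=E(y)E(z')$, equation (7) yields
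$$\mathcal Y(y)=h\mathcal Y,\qquad\mathcal Y(y+\gamma_0)=h\,\tau_a(t)\mathcal Y.\tag{8}$$

Now let $(A,\beta)$ be an LWE challenge. The reduction picks a random bit $j$ and a fresh $w$. It gives the adversary $\mathrm{pk}\big(w\,\mathcal Y(H^4\beta+j\gamma_0)\big)$ and tests whether the adversary guesses $j$. It computes this key from $z$ and never needs $z'$.

If $\beta$ is uniform, then $H^4\beta$ is uniform modulo $H^2\Gamma$, and the key is independent of $j$ up to negligible sampling error.

If $\beta=Au/q+f$, then $H^4\beta\equiv y:=H^4f$ modulo $H^2\Gamma$. Except with negligible probability, $\|y\|\le KH^{-2}$ and (4) holds, so $\|h-I\|\le\mathrm{poly}(n)H^{-2}$. By (8) and Lemma 4, the key is statistically close to $\mathrm{Hide}(\mathcal X')$ for $j=0$ and to $\mathrm{Hide}(\tau_a(t)\mathcal X')$ for $j=1$. An adversary violating (5) therefore breaks LWE.

*Step 2: general $g$.* The Euler decomposition writes $g$ as a layer of single-mode squeezers between two passive transformations. Each passive transformation is a product of $O(N^2)$ passive two-mode gates [23]. Cut every gate and squeezer along a one-parameter subgroup into $O(\log n)$ pieces, each lying in a fixed small neighbourhood of the identity in $\mathrm{Sp}(4,\mathbb R)$. All partial products have norm at most $\|g\|$.

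On two modes with coordinate vectors $e_1,\dots,e_4$, consider the ten vectors $e_i$ and $e_i+e_j$, $i<j$. The generators of their transvections span $\mathfrak{sp}(4,\mathbb R)$, because their outer squares span the symmetric matrices. By the inverse function theorem, every piece is a product of these ten transvections with parameters in $[-1,1]$. Rescaling the vectors by $\sqrt p$ makes them stabilizer vectors of $\mathcal X$ and divides the parameters by $p$.

Thus $g$ is a product of polynomially many maps $\tau_{a_i}(t_i)$, with prefix products $g_i$ of norm $O(\|g\|)$. We have
$$g_i=g_{i-1}\tau_{a_i}(t_i)=\tau_{g_{i-1}a_i}(t_i)\,g_{i-1},$$
and $g_{i-1}a_i$ is a stabilizer vector of $g_{i-1}\mathcal X$ of polynomial length. By (5), $\mathrm{Hide}(g_i\mathcal X)\approx_c\mathrm{Hide}(g_{i-1}\mathcal X)$. A hybrid argument, with the factorization as advice, completes the proof. ∎

**The keys.** Let $\mathcal X_A$ and $\mathcal X_B$ be the codes of Proposition 1, each marked by a basis of $C/C^\perp$. The public key of A is $\mathrm{Hide}(\mathcal X_A)$. The public key of B is $\mathrm{Hide}(O\mathcal X_B)$, where $O\in\mathrm U(N)$ is a Haar random passive transformation. The secret key consists of $w$, the maps $\phi_j$ and, for B, the matrix $O$.

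Hiding preserves the dimension of the code and changes its distance by a factor $1\pm O(1/H)$.

## 5 Decoding GKP codes from LWE lattices

### 5.1 The secret-key decoder

We need list recovery of folded Reed-Solomon codes [11, 24]. Appendix B gives a proof of the form used here.

**Lemma 5.** *For all constants $M$ and $\xi>0$ there is a constant $s$ with the following property. Given sets $Y_1,\dots,Y_m\subseteq\mathbb F_Q^s$ of size at most $M$, one can list in polynomial time all words of $C_\ell$ whose $j$-th symbol lies in $Y_j$ for all but at most $r_\ell-\xi m$ indices $j$.*

We fix $s$ by taking $M=p^{2L}$ and $\xi=\kappa(1-e^{-\eta})/2$. Neither depends on $s$.

Call $\mathbf e\in\mathbb R^{2N}$ *admissible* if, for every active $\ell$, at most $e^{-\eta}\delta(v_\ell)m$ blocks satisfy $\nu(\mathbf e_j)>t_\ell$. For large $m$, this number is at most $r_\ell-\xi m$.

**Lemma 6.** *There is a polynomial-time algorithm that maps $\mathbf e+\mathcal L^\perp$ to an element $\hat{\mathbf e}$ of this coset, with the following guarantee. If $\mathbf e$ is admissible and $T$ is the set of nontrivial blocks of $\mathbf e-\hat{\mathbf e}$, then $\|\hat{\mathbf e}_T\|\le\|\mathbf e_T\|$.*

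*Proof.* Take a canonical representative $y=\mathbf e+z/\sqrt p$ of the coset. Let $c_\ell\in C_\ell$ be the words formed by the labels of $z$. They vanish at low levels.

Suppose $\ell$ is active and $c_1,\dots,c_{\ell-1}$ are known. If $\nu(\mathbf e_j)\le t_\ell$, then the residue of $z_j-\lfloor\sqrt p\,y_j\rceil$ lies in $B_\ell$, and its first $\ell-1$ labels are known. By regularity, at most $p^{2L}$ candidates for the $j$-th symbol of $c_\ell$ remain, and enumeration finds them. Lemma 5 then returns a list containing $c_\ell$.

We branch over this list and proceed to the next level. The number of levels is constant, so we obtain polynomially many tuples of low and active words, among them the true one.

The high labels are unconstrained in $C$. For each tuple and each block, enumerate the high labels and round coordinatewise to find the integer vector $z'_j$ with the prescribed labels that is closest to $\sqrt p\,y_j$. Output the shortest of the resulting vectors $y-z'/\sqrt p$, or $y$ if there are none.

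The true tuple produces a vector $\mathbf e^*$ with $\|\mathbf e^*_j\|\le\|\mathbf e_j\|$ for all $j$. Outside $T$, the blocks of $\hat{\mathbf e}$ and $\mathbf e^*$ solve the same minimization problem and so have equal length. Hence $\|\hat{\mathbf e}\|\le\|\mathbf e^*\|$ implies $\|\hat{\mathbf e}_T\|\le\|\mathbf e^*_T\|\le\|\mathbf e_T\|$. ∎

The algorithm corrects $\mathbf e$ whenever $T$ is empty.

**Proposition 3.** *Except with probability $e^{-\Omega(n)}$, the following hold.*

*(A) For $\mathcal X_A$, the algorithm corrects every $\mathbf e$ with $\nu(\mathbf e)\le d/4$.*

*(B) For $\mathcal X_B$ and an independent uniformly random vector $u$ with $\nu(u)=e^{-U-3\eta}$, the algorithm corrects $\theta u$ for all $\theta\in[0,1]$.*

*Proof.* (A) Since $\mu\ge3/2$, we have $(1-\kappa)/e\ge9/(13e)>1/4$. Thus
$$\nu(\mathbf e)\le d/4\le(1-\kappa)e^{-U-3\eta}.$$
By Markov's inequality, the fraction of blocks with $\nu(\mathbf e_j)>t_\ell$ is at most $e^{-\eta}(1-\kappa)e^{-U-v_\ell}\le e^{-\eta}\delta(v_\ell)$. So $\mathbf e$ is admissible. By Lemma 6, $x=\mathbf e-\hat{\mathbf e}$ satisfies $\|x_T\|^2\le4\|\mathbf e\|^2\le dN/\pi e$. Proposition 1 forces $T$ to be empty.

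(B) Call $u$ *flat* if $\nu(u_T)\le t_*$ for every set $T$ of at least $\kappa m/2$ blocks. For a uniformly random direction, the squared length on $j$ fixed coordinates exceeds $\beta>1$ times its mean with probability at most $e^{j(1-\beta+\ln\beta)/2}$ [25, Lemma 2.2]. Take $\beta=e^\eta$ and $j\ge\kappa N$. A union bound over $T$ shows that $u$ is flat except with probability $e^{-\Omega(n)}$.

Fix a flat $u$. Since $t_*\le t_\ell$, every $\theta u$ is admissible. If some $\theta u$ is not corrected, Lemma 6 gives $x\in\mathcal L^\perp$ with a nonempty set $T$ of nontrivial blocks and $\|x_T-\theta u_T\|\le\theta\|u_T\|$. Then $\|x_T-u_T\|\le\|u_T\|$. Since $|T|>\kappa m$, flatness gives $\nu(x_T-u_T)\le t_*$. By Lemma 3 with $c=u$, this happens for some $T$ with probability at most $2^me^{-\eta N}$. ∎

*Proof of Theorem 1(a) and (b).* Write $x_{\rm d}$ for the part of a vector $x$ on the first $N$ modes. The secret-key decoder applies $w^{-1}$ to the syndrome coset and decodes the first $N$ modes. It keeps an arbitrary representative on the other modes, and applies $w$ to the result. Because $\Lambda_A$ is self-dual, this corrects $\mathbf e$ exactly when $(w^{-1}\mathbf e)_{\rm d}$ is corrected in the underlying code.

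For A, we have $d\to1/\lambda$ as $\eta\to0$, and $N/n\to1$. Propositions 1 and 3 therefore give (a) for small $\eta$.

For B, Proposition 1 gives the distance. Choose $\kappa$ and $\eta$ so small that $e^{-U-3\eta}>(1-\varepsilon/2)/\lambda$. The decoder undoes $O$, adds a vector $f\sim\mathcal N(0,I_{2N}/N)$, runs the algorithm of Lemma 6, and subtracts $f$ again.

For $\|\mathbf e\|=O(\sqrt n)$, the vector $(w^{-1}\mathbf e)_{\rm d}-\mathbf e_{\rm d}$ has negligible length. Shifting the distribution of $f$ by this much changes it negligibly. So, up to a negligible term, the failure probability is the probability that the algorithm fails on
$$\mathbf e'=O^{-1}\mathbf e_{\rm d}+f.$$
Also, $\|f\|\le2$ except with negligible probability.

If $\mathbf e$ is Gaussian noise, then the direction of $\mathbf e'$ is uniform and independent of the code and of $\|\mathbf e'\|$. Moreover, $\nu(\mathbf e')\le e\sigma^2+o(1)\le(1-\varepsilon)/\lambda+o(1)$, except with negligible probability. Proposition 3(B) applies.

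Now suppose that an efficient adversary chooses $\mathbf e$ from the public key. Failure on $\mathbf e'$ can be tested efficiently from $\mathcal X_B$, $O$, $\mathbf e$ and $f$, without $w$. By Proposition 2, its probability changes negligibly if the adversary receives $\mathrm{Hide}(\mathcal X_B)$ in place of $\mathrm{Hide}(O\mathcal X_B)$. In that experiment, $O$ is independent of $\mathcal X_B$ and $\mathbf e$. Since $\mathrm U(N)$ is transitive on spheres, the direction of $\mathbf e'$ is again uniform and independent of the code and of $\|\mathbf e'\|$. As $\nu(\mathbf e')\le(1-\varepsilon)^2/\lambda+o(1)$, Proposition 3(B) applies once more. ∎

### 5.2 Quantum public key communication

The protocol has the form proposed in [4].

1. Alice generates a code and publishes its public key.
2. Bob encodes his state and applies a Gaussian displacement with $\bar\sigma=1/n$.
3. Alice measures the stabilizers and decodes with her secret key.

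Bob's displacement has length below $1$ except with negligible probability, so essentially the whole decoding radius remains available for channel errors.

Let $\mathcal L_{\rm pub}$ be the published lattice. Cosets are represented by reduction modulo a public basis.

**Proposition 4.** *Let $\mathcal X$ be as in Proposition 2, and let $\mathbf e$ be Gaussian with $\bar\sigma\ge1/\mathrm{poly}(n)$. Let $x$ be uniform in $\mathcal L_{\rm pub}^\perp/\mathcal L_{\rm pub}$. Under the LWE assumption,*
$$\big(\mathrm{Hide}(\mathcal X),\ \mathbf e+\mathcal L_{\rm pub}\big)\ \approx_c\ \big(\mathrm{Hide}(\mathcal X),\ \mathbf e+x+\mathcal L_{\rm pub}\big).$$

*Proof.* Consider the $i$-th marked coset of $\mathcal X$. Since $\sqrt p\,\mathbb Z^{2N}\subseteq\mathcal L\subseteq\mathcal L^\perp\subseteq p^{-1/2}\mathbb Z^{2N}$, it has a representative $x_i$ with $\|x_i\|\le\sqrt{pN}$ and $px_i\in\mathcal L$. Let $g$ be a squeezer that contracts $x_i$ and expands $Jx_i$, so that $\|p\,gx_i\|\le\bar\sigma/n$. Its norm can be taken polynomial.

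In $\mathrm{Hide}(g\mathcal X)$, the $i$-th marked coset contains $u=wgx_i$. The vector $pu$ is a stabilizer vector of length at most $2\bar\sigma/n$. The component of $\mathbf e$ along $u$ is independent of the other components. Modulo $pu$, it is within $e^{-\Omega(n^2)}$ of uniform, by its Fourier series. Hence shifting $\mathbf e+\mathcal L_{\rm pub}$ by any multiple of the $i$-th marked coset changes its distribution negligibly.

Both the shifted and the unshifted coset can be sampled from the public key. By Proposition 2, they are therefore computationally indistinguishable for $\mathrm{Hide}(\mathcal X)$ as well. Apply this to each marked coset in turn, with independent uniform multiples modulo $p$. The sum of these shifts is uniform in the logical group. ∎

*Proof of Theorem 1(c).* Let $r$ be the public representative of $\mathbf e+\mathcal L_{\rm pub}^\perp$. A displaced ideal code state is equivalent to the classical value $r$ together with the logical state acted on by the Pauli operator $\mathbf e-r$. Both are determined by $\mathbf e+\mathcal L_{\rm pub}$, and we give both to the adversary.

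By Proposition 4, the adversary cannot notice if this operator is multiplied by an independent uniform Pauli operator. For B, the public key may first be replaced by $\mathrm{Hide}(\mathcal X_B)$, using Proposition 2. A uniform Pauli operator makes the logical state maximally mixed and independent of every other system [26]. This holds even if the adversary chooses the state after seeing the public key and keeps a purification. It is indistinguishability under chosen plaintext attack in the sense of [27]. ∎

## 6 Conclusion and outlook

GKP codes can have the distance predicted by the Gaussian heuristic, up to a factor $1-\varepsilon$, together with a polynomial-time trapdoor decoder for half that distance and secrecy from LWE. Propositions 2 and 4 do not use our particular codes. They apply to any concatenation of square GKP qudits of polynomial dimension with a stabilizer code, at a cost of $o(n)$ modes and with a negligible loss in distance.

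The results are asymptotic and have several limits. The exponent of the running time grows as $\varepsilon\to0$. The analysis concerns ideal code states, and the extra modes are strongly squeezed. Adversaries have no access to a decoding oracle. We do not settle the security of the NTRU-based scheme of [4] itself.

It remains open whether one family can combine the distance of A with the decoding radius of B, and whether LWE with a polynomial modulus suffices for Proposition 2.

## Appendix A: Proof of Lemma 4

The matrix $wh$ is the Cayley transform of $\Phi(S)=I-2(wh+I)^{-1}$. The map $\Phi$ is injective, and it is the identity when $h=I$. Its differential is $\dot S\mapsto P\dot SP'$, where
$$P=2(wh+I)^{-1}(I-S)^{-1},\qquad P'=2(I-S)^{-1}h(wh+I)^{-1}.$$
Every matrix inverted here is within $O(1/H)$ of $I$ or $2I$. Hence $\Phi(S)-S$, $P-I$ and $P'-I$ have operator norm $O(\theta)$.

The Lie algebra has dimension $O(n^2)$, so the Jacobian of $\Phi$ is $1+O(n^2\theta)$. Points move by $O(\sqrt n\,\theta)$ in Frobenius norm, so only a fraction $O(n^{5/2}\theta H)$ of the ball can leave it. These two estimates bound the total variation distance. ∎

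## Appendix B: Proof of Lemma 5

We follow the linear-algebraic method of [24]. Dividing out the coordinate multipliers, we may assume $\ell\le L$. We may also assume $r_\ell\ge\xi m$. Put
$$h=\lceil2M/\xi\rceil,\qquad s=\lceil2h/\xi\rceil,\qquad D=\lfloor Mms/h\rfloor,\qquad R=(m-r_\ell)s.$$

Find polynomials $A_0,\dots,A_h$, not all zero, with $\deg A_0<D+R$ and $\deg A_i\le D$ for $i\ge1$, such that
$$A_0(\alpha^{(j-1)s+t})+\sum_{i=1}^hA_i(\alpha^{(j-1)s+t})\,y_{t+i-1}=0$$
for all $j$, all $(y_0,\dots,y_{s-1})\in Y_j$, and all $0\le t\le s-h$. There are at most $Mms$ linear equations in more than $Mms$ unknowns, so a solution exists.

Let $f$ define one of the words to be listed. The polynomial $A_0(X)+\sum_{i\ge1}A_i(X)f(\alpha^{i-1}X)$ has degree below $D+R$. Its number of roots is at least
$$(m-r_\ell+\xi m)(s-h)\ge R+\xi ms-hm\ge R+D,$$
so it vanishes identically. This is an affine system of equations in the coefficients of $f$.

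If $A_1=\dots=A_h=0$, the system has no solution. Otherwise, consider its homogeneous part, and divide $A_1,\dots,A_h$ by their largest common power of $X$. If a homogeneous solution has its lowest term in degree $t$, then $\sum_{i\ge1}A_i(0)\alpha^{t(i-1)}=0$. The powers $\alpha^t$ with $t<R$ are distinct, so this holds for at most $h-1$ values of $t$. There are thus at most $Q^{h-1}$ solutions, which can be enumerated and tested in polynomial time. ∎
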